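# Efficient estimation of integrated volatility of volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest asymptotic variance with which integrated volatility of volatility can be estimated from high-frequency prices. At the rate $n^{-1/4}$ it equals $8\sqrt2\int\sigma_t^2\tau_t^3(1-\rho_t^2)^{1/2}dt$, where $\tau$ is the volatility of $\sigma^2$ and $\rho$ is the leverage correlation. A recursive estimator attains this variance when $\tau^2(1-\rho^2)$ is bounded away from zero, and comes arbitrarily close otherwise. Its central limit theorem needs no regularity of the coefficients beyond local boundedness, and it allows price jumps of index below one. The matching convolution theorem and local asymptotic minimax bound hold in every smooth non-degenerate Markovian stochastic volatility model.

## 1. Introduction

In a stochastic volatility model the log price $X$ and its spot variance $c=\sigma^2$ evolve as
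$$X_t=X_0+\int_0^t\mu_s\,ds+\int_0^t\sigma_s\,dW_s+J_t,\tag{1.1}$$
$$c_t=c_0+\int_0^t\nu_s\,ds+\int_0^t\beta_s\,dW_s+\int_0^t\eta_s\,dW'_s,\tag{1.2}$$
where $W,W'$ are independent Brownian motions and $J$ collects the price jumps. We write $\tau=(\beta^2+\eta^2)^{1/2}$ and $\rho=\beta/\tau$. In the Heston model [10], for example, $\tau=\xi\sigma$ and $\rho$ is constant. The quantity to be estimated from $X_{i/n}$, $i=0,\dots,n$, is the integrated volatility of volatility
$$V_t=\int_0^t\tau_s^2\,ds .$$

Barndorff-Nielsen and Veraart [4] gave a consistent estimator, and Hoffmann [11] identified $n^{-1/4}$ as the optimal rate in a parametric model. Vetter [22, Theorem 2.6] attained this rate nonparametrically, assuming that $J=0$ and that $\beta^2,\eta^2$ are continuous Itô semimartingales. With windows of about $\vartheta\sqrt n$ observations, his error multiplied by $n^{1/4}$ is asymptotically mixed normal with variance
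$$\int_0^t\Big(\frac{48}{\vartheta^3}c_s^4+\frac{12}{\vartheta}c_s^2\tau_s^2+\frac{151}{70}\vartheta\,\tau_s^4\Big)ds .\tag{1.3}$$
See also [1]. Later work covers Fourier estimators [21], microstructure noise [14] and jumps of infinite variation [15]. Most recently, Liu [16] found the minimax rates in the presence of jumps. The central limit theorem in [15] and the upper bounds for $V$ in [16] require mean-square Hölder continuity of coefficients in (1.2). To our knowledge, the optimal constant has not been identified, even without jumps.

We show that the optimal asymptotic variance is $\int_0^t v_s^*\,ds$, where
$$v^*=8\sqrt2\,c\,|\eta|\,\tau^2=8\sqrt2\,c\,\tau^3\sqrt{1-\rho^2}.\tag{1.4}$$
This is always below (1.3), and it decreases as leverage grows. The reason is that the signs of the returns reveal the part of the volatility driven by $W$, which estimators based on squared returns alone cannot use.

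Several ingredients have predecessors. Squared returns are noisy observations of $c$. For a diffusion observed with additive noise, the efficiency constant $8$ is due to Gloter and Jacod [8] and Reiß [20], and Bibinger et al. [5] showed that a second, correlated series lowers the bound. This analogy suggests the form of (1.4). It does not prove it, since here the noise is non-Gaussian and is generated by a Brownian motion that also drives the signal. Our estimator starts from a filter of the type shown to be optimal by Nelson and Foster [18]. We add a correction that turns the quadratic variation of any such filter into an estimator of $V$ at the rate $n^{-1/4}$. For the lower bound we reveal the hidden state at sparse times, as in [7, 8], and use Gobet's representation of scores [9]. The new step there is a family of integrations by parts which identifies the score of a block of returns.

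Section 2 contains the estimator and its limit theory, Section 3 the lower bound, and Section 4 some concluding comments. All proofs are in the Appendix.

## 2. Main results

**Assumption 2.1.** Equations (1.1) and (1.2) hold on a filtered probability space, with $c>0$ on $[0,1]$ and $\sigma=\sqrt c$. The processes $\mu,\nu,\beta,\eta$ are progressively measurable and locally bounded. Moreover $J_t=\sum_{s\le t}\Delta J_s$, and for some $r\in(0,1)$ the compensator of $\sum_{s\le t}(|\Delta J_s|^r\wedge1)$ has a locally bounded density.

We write $c_i=c_{i/n}$ and use $\Delta_i$ for the increment from step $i-1$ to step $i$. An array $(y_i)$ is identified with the process equal to $y_i$ on $((i-1)/n,i/n]$. Jumps are removed by truncation, as in [17]:
$$x_i=\Delta_iX\,1_{\{|\Delta_iX|\le u_n\}},\qquad Y_i=nx_i^2,\qquad u_n=n^{-1/2}\log n .$$

Let $g_i\in\mathbb R$ and $\lambda_i>0$ be $\mathcal F_{(i-1)/n}$-measurable *gains*, and set $K_i=\lambda_i/\sqrt n$ and $k_n=\lceil\sqrt n\rceil$. Start from $m_{k_n}=k_n^{-1}\sum_{i\le k_n}Y_i$ and $H_{k_n}=0$. For $i>k_n$ put
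$$I_i=Y_i-m_{i-1},\qquad m_i=m_{i-1}+g_ix_i+K_iI_i,\qquad H_i=(1-K_i)H_{i-1}+\Delta_im .$$
Thus $m$ tracks $c$, and $H$ is a discounted sum of its increments. The estimator is
$$\hat V_t=\sum_{k_n<i\le nt}\Big\{(\Delta_im)^2+2K_i(2-K_i)H_{i-1}I_i\Big\}.\tag{2.1}$$
It rests on an exact identity. Let $e_i=c_i-m_i$ and $N_i=Y_i-c_{i-1}$.

**Lemma 2.2.** *The $i$th summand in (2.1) equals*
$$(\Delta_ic)^2+2e_{i-1}\Delta_ic+2H_{i-1}\big\{(1-K_i)(\Delta_ic-g_ix_i)+K_iN_i\big\}-\Delta_i(e^2+2eH).$$

The first term sums to approximately $V_t$, the last one telescopes, and the others are almost martingale differences. This is true for all gains. Hence neither smoothness of the coefficients nor a rate of convergence for the gains is needed.

**Proposition 2.3.** *Let Assumption 2.1 hold. Suppose that $\max_i(|g_i|+\lambda_i+\lambda_i^{-1})=O_P(1)$ and that the gains converge in $dt\otimes P$-measure to processes $g,\lambda$. Then*
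$$n^{1/4}(\hat V_t-V_t)\ \xrightarrow{\ \mathcal L-(s)\ }\ \int_0^t\sqrt{v_s}\,d\overline W_s\tag{2.2}$$
*as processes on $[0,1]$, where $\overline W$ is a Brownian motion independent of $\mathcal F$. With $\kappa=\sqrt2\lambda c$,*
$$v=\frac1\lambda\Big\{\big((\beta-g\sigma)^2+\eta^2+\kappa^2\big)(3\tau^2+g^2c+\kappa^2)+2(\tau^2-g\sigma\beta)(\tau^2-g^2c-\kappa^2)\Big\}.$$

For $g=\beta/\sigma$ this becomes
$$v=\frac{\sqrt2\,c}{\kappa}\Big\{4\beta^2(\eta^2+\kappa^2)+5\eta^4+2\eta^2\kappa^2+\kappa^4\Big\},\tag{2.3}$$
which equals $v^*$ at $\kappa=|\eta|$. We estimate these gains in a first pass through the data.

Let $m^\circ$ and $\hat V^\circ$ be computed with $g_i=0$ and $\lambda_i=1$. Put $S_{k_n}=0$, $S_i=(1-n^{-1/2})S_{i-1}+x_i$, and
$$\hat L_t=\sum_{k_n<i\le nt}(S_{i-1}+S_i)\,\Delta_im^\circ ,$$
which estimates $\int_0^t\sigma_s\beta_s\,ds$. Let $l_n=\lceil n^{7/8}\rceil$. For $i>2l_n$ define, with sums over $i-l_n\le j<i$,
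$$\hat c_i=\frac1{l_n}\sum_jY_j,\quad \hat\tau_i^2=\frac n{l_n}\sum_j\Delta_j\hat V^\circ,\quad \hat\beta_i=\frac n{l_n\sqrt{\hat c_i}}\sum_j\Delta_j\hat L,\quad \hat\eta_i^2=\hat\tau_i^2-\hat\beta_i^2 .$$
Given a constant $\kappa_0\ge0$, set
$$\hat\kappa_i=(\hat\eta_i^2\vee\kappa_0^2)^{1/2},\qquad g_i=\frac{\hat\beta_i}{\sqrt{\hat c_i}},\qquad \lambda_i=\frac{\hat\kappa_i}{\sqrt2\,\hat c_i}.\tag{2.4}$$
If $i\le2l_n$, $\hat c_i=0$ or $\hat\kappa_i=0$, we use the default $g_i=0$, $\lambda_i=1$.

**Theorem 2.4.** *Let Assumption 2.1 hold and let $\hat V$ be computed with the gains (2.4).*

*(a) If $\inf_{t\le1}|\eta_t|>0$ almost surely and $\kappa_0=0$, then (2.2) holds with $v=v^*$.*

*(b) If $\kappa_0>0$, then (2.2) holds without any condition on $\eta$, and $v$ is given by (2.3) with $\kappa=|\eta|\vee\kappa_0$. In particular $v=v^*$ where $|\eta|\ge\kappa_0$, and $v\le8\sqrt2\,c\,\kappa_0(\beta^2+\kappa_0^2)$ elsewhere.*

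**Remark 2.5.** The minimum over $\vartheta$ of the integrand in (1.3) is $12.08\ldots\times c\tau^3$, whereas $8\sqrt2=11.31\ldots$. So $v^*$ is less than $0.94\sqrt{1-\rho^2}$ times that integrand, even if the window could be chosen optimally at each instant. The factor is about $0.67$ for $\rho=-0.7$ and $0.41$ for $\rho=-0.9$. Under the assumptions of [22], either part (a) applies or $\eta\equiv0$. In the second case, part (b) makes the asymptotic variance arbitrarily small.

For a feasible version, let $\hat v_i$ be (2.3) evaluated at $\hat c_i,\hat\beta_i,\hat\eta_i^2,\hat\kappa_i$, with $\hat v_i=0$ when the default gains are used. Put $\hat\Gamma_t=n^{-1}\sum_{i\le nt}\hat v_i$.

**Corollary 2.6.** *In both cases of Theorem 2.4 and for each $t>0$,*
$$n^{1/4}\,\hat\Gamma_t^{-1/2}(\hat V_t-V_t)\xrightarrow{\ \mathcal L\ }N(0,1).$$

## 3. Efficiency in stochastic volatility models

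We prove the lower bound in Markovian submodels. Their coefficients may depend on time, on the price and on any number of hidden factors $U$.

**Assumption 3.1.** Let $d\ge2$ and let $\mathcal D\subset\mathbb R\times(0,\infty)\times\mathbb R^{d-2}$ be open. The process $Z=(X,c,U)$ starts at a fixed point and solves
$$dZ_t=b(t,Z_t)\,dt+A(t,Z_t)\,dB_t ,$$
where $B$ is a $d$-dimensional Brownian motion and $b,A$ are $C^\infty$ on $[0,1]\times\mathcal D$. The matrix $A$ is lower triangular with positive diagonal, and its first two rows are $(\sqrt c,0,\dots,0)$ and $(\beta,\eta,0,\dots,0)$. From every starting point the solution stays in $\mathcal D$ until time $1$.

By the Cholesky decomposition, the form of $A$ only requires the diffusion matrix to be non-degenerate. The Heston model with $|\rho|<1$ is included under Feller's condition.

For $w\in C_c^\infty([0,1]\times\mathcal D)$ and $\theta\in\mathbb R$, let $A^\theta$ be $A$ with its second row multiplied by $e^{\theta w}$. Let $P^w_\theta$ be the law of the corresponding solution, which does not explode because $A$ is changed only on a compact set. This perturbation rescales $\tau$ and leaves the drift and correlation functions unchanged. In each model $V_1$ is the quadratic variation of $c$.

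For estimators $T_n=T_n(X_0,X_{1/n},\dots,X_1)$ put $R_n=n^{1/4}(T_n-V_1)$. We call $(T_n)$ *regular* if, for all $w$ and $h\in\mathbb R$, the law of $(Z,R_n)$ under $P^w_{hn^{-1/4}}$ converges on $C([0,1],\mathbb R^d)\times\mathbb R$ to the law of a pair $(Z,R)$ that depends on neither $w$ nor $h$. Let $\Gamma=\int_0^1v_t^*\,dt$, and let $\mathsf N$ be standard normal and independent of $Z$.

**Theorem 3.2.** *Let Assumption 3.1 hold.*

*(a) If $(T_n)$ is regular, the conditional law of $R$ given $Z$ is almost surely the convolution of $N(0,\Gamma)$ with a probability measure.*

*(b) Let $\ell\ge0$ be continuous, even and non-decreasing on $[0,\infty)$. For every sequence of estimators,*
$$\sup_w\ \sup_{h_0>0}\ \liminf_{n\to\infty}\ \sup_{|h|\le h_0}E^w_{hn^{-1/4}}\big[\ell(R_n)\big]\ \ge\ E\big[\ell(\sqrt\Gamma\,\mathsf N)\big].$$

*(c) The estimator $\hat V_1$ of Theorem 2.4(a) is regular with $R=\sqrt\Gamma\,\mathsf N$, and it gives equality in (b) for bounded $\ell$.*

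**Remark 3.3.** At a Heston model, $\Gamma=8\sqrt2\,\xi^3\sqrt{1-\rho^2}\int_0^1\sigma_t^5\,dt$. This is the bound when the functional form of $\tau$ is unknown. Knowledge of $\rho$ and of the drifts does not lower it, because the perturbations preserve them.

## 4. Conclusion

Theorems 2.4 and 3.2 identify (1.4) as the efficiency bound for integrated volatility of volatility. The bound is attained in two recursive passes through the data, under weaker assumptions than those of [22].

Some questions remain. Where $\eta$ vanishes we only approach the value $v^*=0$, and we do not determine the best rate in that case. The lower bound is proved at smooth Markovian models, a smaller class than that of Assumption 2.1. Volatility jumps, microstructure noise and the infinite-variation jumps of [15, 16] are not covered.

## Appendix

Constants are denoted by $C$. We use the following form of Jacod's stable limit theorem [12, Theorem 2.2.15]. Consider martingale differences along deterministic partitions with vanishing mesh. Suppose that, in probability:

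- their conditional variances summed up to $t$ converge to $\int_0^tv_s\,ds$;
- the sum of their conditional fourth moments tends to zero;
- the summed conditional covariances with the increments of the driving Brownian motion, and of every bounded martingale orthogonal to it, tend to zero.

Then the partial sums converge stably to $\int_0^\cdot\sqrt{v_s}\,d\overline W_s$.

### A.1. Proof of Lemma 2.2 and Proposition 2.3

We have $\Delta_i(e+H)=\Delta_ic-K_iH_{i-1}$ and $\Delta_iH=\Delta_im-K_iH_{i-1}$. Expanding $e^2+2eH=(e+H)^2-H^2$ gives
$$\begin{aligned}\Delta_i(e^2+2eH)={}&(\Delta_ic)^2-(\Delta_im)^2+2\big(e_{i-1}+(1-K_i)H_{i-1}\big)\Delta_ic\\&-2K_iH_{i-1}e_{i-1}-2(1-K_i)H_{i-1}\Delta_im .\end{aligned}$$
Substituting $e_{i-1}=I_i-N_i$ and $\Delta_im=g_ix_i+K_iI_i$ in the second line proves Lemma 2.2.

For the proposition, we localise and clip the gains. We may then assume that $\mu,\nu,\beta,\eta,c,1/c,g_i,\lambda_i,1/\lambda_i$ and the density in Assumption 2.1 are bounded by a constant. For use in Theorem 3.2(c), we let the model depend on $n$, provided that these bounds are uniform and that $\mu,\nu,\beta,\eta,c$ converge in measure. Limits are then formed with the limiting coefficients.

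Write $E_i=E[\,\cdot\,|\mathcal F_{i/n}]$. In this subsection, $\to$ for arrays means convergence in every $L^p(dt\otimes P)$, $p<\infty$. Define the column vectors
$$\mathbf u_i=(\sqrt n\Delta_ic,\ \sqrt n\,x_i,\ N_i)^\top,\qquad\zeta_i=\Big(\sqrt n\Delta_iW,\ \sqrt n\Delta_iW',\ \frac{n(\Delta_iW)^2-1}{\sqrt2}\Big)^\top.$$
The $\zeta_i$ are i.i.d. and centred, with identity covariance.

**Lemma A.1.** *(i) $E_{i-1}|\mathbf u_i|^p\le C_p$ and $|E_{i-1}\mathbf u_i|\le Cn^{-1/2}$.*

*(ii) $\sqrt nE_{i-1}\mathbf u_i\to(\nu,\mu,0)^\top$.*

*(iii) There are bounded $\mathcal F_{(i-1)/n}$-measurable matrices $\Lambda_i$ with $\mathbf u_i-\Lambda_i\zeta_i\to0$ and*
$$\Lambda_i\to\begin{pmatrix}\beta&\eta&0\\ \sigma&0&0\\0&0&\sqrt2c\end{pmatrix}.$$

*Proof.* Let $X'=X-J$. By the exponential martingale inequality, the conditional probability of $|\Delta_iX'|>u_n/2$ decays faster than any power of $n$. Off this event,
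$$|x_i-\Delta_iX'|\le2(|\Delta_iJ|\wedge u_n)\le 2u_n^{1-r}\sum_{(i-1)/n<s\le i/n}(|\Delta J_s|^r\wedge1).$$
Hence $E_{i-1}|x_i-\Delta_iX'|^p\le C_pu_n^{p-r}/n$ for $p\ge1$. Since $r<1$, it follows that
$$E_{i-1}\Big[|\sqrt n(x_i-\Delta_iX')|^p+|Y_i-n(\Delta_iX')^2|^p\Big]\le C_p\frac{(\log n)^{2p}}{nu_n^r}=o(n^{-1/2}).\tag{A.1}$$
We may therefore replace $x_i$ by $\Delta_iX'$.

For a limiting coefficient $f$, let $f_i$ be its average over $((i-2)/n,(i-1)/n]$, with $f_1=0$. Then $f_i\to f$, by continuity of translations in $L^p$. Build $\Lambda_i$ from $\beta_i,\eta_i$ and $c_{i-1}$. The moment bound in (i) and claim (iii) follow from the Burkholder–Davis–Gundy inequality. The statements on the first two coordinates of $E_{i-1}\mathbf u_i$ follow from Jensen's inequality.

For the third coordinate, Itô's formula gives
$$E_{i-1}\big[n(\Delta_iX')^2-c_{i-1}\big]=2nE_{i-1}\int_{(i-1)/n}^{i/n}(X'_s-X'_{(i-1)/n})\mu_s\,ds+O(n^{-1}).$$
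With $\mu_i$ in place of $\mu_s$, the right side is $O(n^{-1})$. The cost of this replacement is at most $Cn^{-1/2}\big(nE_{i-1}\int_{(i-1)/n}^{i/n}|\mu_s-\mu_i|^2ds\big)^{1/2}$. The last factor is bounded and tends to zero in $L^2(dt\otimes P)$. ∎

**Moments.** Put $\bar e=n^{1/4}e$, $\bar H=n^{1/4}H$, $a_i=(1,-g_i,-\lambda_i)\mathbf u_i$ and $b_i=(0,g_i,\lambda_i)\mathbf u_i$. Then
$$\bar e_i=(1-K_i)\bar e_{i-1}+n^{-1/4}a_i,\qquad\bar H_i=(1-K_i)\bar H_{i-1}+K_i\bar e_{i-1}+n^{-1/4}b_i .\tag{A.2}$$
For even $p$, Lemma A.1(i) and convexity yield
$$E_{i-1}\bar e_i^p\le(1-K_i)\bar e_{i-1}^p+Cn^{-1/2}(1+|\bar e_{i-1}|^{p-1}),$$
$$E_{i-1}\bar H_i^p\le(1-K_i)\bar H_{i-1}^p+Cn^{-1/2}(1+\bar e_{i-1}^p+|\bar H_{i-1}|^{p-1}).$$
The initial value $\bar e_{k_n}$ is bounded in $L^p$ by Lemma A.1(i), and $K_i\ge n^{-1/2}/C$. Young's inequality and induction give
$$\sup_{n,i}E\big[\bar e_i^p+\bar H_i^p\big]<\infty.\tag{A.3}$$
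In particular $\max_i(\bar e_i^2+\bar H_i^2)=o_P(n^{1/4})$. Also $\sum_{k_n<i\le nt}(\Delta_ic)^2=V_t+O_P(n^{-1/2})$, uniformly in $t$. Lemma 2.2 now shows that, uniformly in $t$,
$$n^{1/4}(\hat V_t-V_t)=\frac2{\sqrt n}\sum_{k_n<i\le nt}\mathbf p_i\mathbf u_i+o_P(1),\tag{A.4}$$
where $\mathbf p_i=\bar e_{i-1}(1,0,0)+\bar H_{i-1}\big(1-K_i,\,-(1-K_i)g_i,\,\lambda_i\big)$.

**Time averages.** Write $y^n\rightharpoonup y$ if $y^n$ is bounded in every $L^p(dt\otimes P)$ and $\int_0^ty^n\,ds\to\int_0^ty\,ds$ in probability for all $t$. The convergence is then uniform in $t$, by Hölder's inequality. If also $f^n\to f$, then $f^ny^n\rightharpoonup fy$. To see this, approximate $f$ in $L^2(dt\otimes P)$ by processes that are constant in time on a fixed finite partition.

Let
$$\mathbf c=(\beta,\eta,0),\quad\mathbf b=(g\sigma,0,\kappa),\quad\mathbf a=\mathbf c-\mathbf b,\quad\mathbf d=(\beta-g\sigma,\eta,\kappa).$$
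By Lemma A.1(iii), $a_i^2\rightharpoonup|\mathbf a|^2$, $a_ib_i\rightharpoonup\mathbf a\cdot\mathbf b$ and $b_i^2\rightharpoonup|\mathbf b|^2$.

Use (A.2) to sum the increments of $\bar e,\bar H,\bar e^2,\bar e\bar H,\bar H^2$ up to $nt$, and divide by $\sqrt n$. The telescoped sums vanish in the limit, by (A.3). So do the terms with a factor $K_i^2$. The terms linear in $(a_i,b_i)$ are $O_P(n^{-1/4})$, by Lemma A.1(i). With $\bar e,\bar H$ evaluated at $i-1$, what remains is
$$\lambda_i\bar e\rightharpoonup0,\qquad\lambda_i(\bar H-\bar e)\rightharpoonup0,\qquad2\lambda_i\bar e^2\rightharpoonup|\mathbf a|^2,$$
$$\lambda_i(2\bar e\bar H-\bar e^2)\rightharpoonup\mathbf a\cdot\mathbf b,\qquad2\lambda_i(\bar H^2-\bar e\bar H)\rightharpoonup|\mathbf b|^2 .$$
Multiplying by $1/\lambda_i\to1/\lambda$ and solving, we get
$$\bar e,\bar H\rightharpoonup0,\quad\bar e^2\rightharpoonup\frac{|\mathbf a|^2}{2\lambda},\quad\bar e\bar H\rightharpoonup\frac{\tau^2-|\mathbf b|^2}{4\lambda},\quad\bar H^2\rightharpoonup\frac{\tau^2+|\mathbf b|^2}{4\lambda}.\tag{A.5}$$

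**The limit.** The compensator of the sum in (A.4) is $2n^{-1}\sum\mathbf p_i\,\sqrt nE_{i-1}\mathbf u_i$. It tends to zero by Lemma A.1(ii) and (A.5). In the martingale part we may replace $\mathbf u_i-E_{i-1}\mathbf u_i$ by $\Lambda_i\zeta_i$, using Doob's inequality, (A.3) and Lemma A.1(iii). This leaves
$$\frac2{\sqrt n}\sum_{k_n<i\le nt}(\bar e_{i-1}\mathbf c_i+\bar H_{i-1}\mathbf d_i)\cdot\zeta_i ,$$
with bounded predictable $\mathbf c_i\to\mathbf c$ and $\mathbf d_i\to\mathbf d$. Since $|\mathbf d|=|\mathbf a|$, (A.5) shows that its predictable quadratic variation converges to the integral of
$$\lambda^{-1}\big\{|\mathbf a|^2(3\tau^2+|\mathbf b|^2)+2\,\mathbf c\cdot\mathbf d\,(\tau^2-|\mathbf b|^2)\big\}=v .$$
The fourth moments sum to $O(1/n)$. The covariations with $W$ and $W'$ vanish in the limit because $\bar e,\bar H\rightharpoonup0$. Those with orthogonal martingales are zero because $\zeta_i$ is a stochastic integral with respect to $(W,W')$. Jacod's theorem gives (2.2). ∎

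### A.2. Proof of Theorem 2.4 and Corollary 2.6

Proposition 2.3 gives $\sup_t|\hat V^\circ_t-V_t|=O_P(n^{-1/4})$. For the first-pass filter, with $K=n^{-1/2}$ and $e=c-m^\circ$, direct expansion shows
$$(S_{i-1}+S_i)\Delta_im^\circ=x_i\Delta_ic+e_{i-1}x_i+S_{i-1}\big\{(1-K)\Delta_ic+KN_i\big\}-\Delta_i(eS).$$
The argument for (A.3) also bounds $n^{1/4}S_i$ in every $L^p$. With Lemma A.1(i) and (A.1) we obtain, uniformly in $t$,
$$\hat L_t=\int_0^t\sigma_s\beta_s\,ds+O_P(n^{-1/4}),\qquad\frac1n\sum_{i\le nt}Y_i=\int_0^tc_s\,ds+O_P(n^{-1/2}).$$

Let a bar denote the time average over the window used at step $i$. Uniformly in $i>2l_n$, the statistics $\hat c_i$, $\hat\tau_i^2$ and $\hat\beta_i\sqrt{\hat c_i}$ are within $O_P(n^{-1/8})$ of $\bar c$, $\overline{\tau^2}$ and $\overline{\sigma\beta}$. Moving averages over shrinking windows converge in $L^1$. Hence $\hat c_i,\hat\beta_i,\hat\eta_i^2$ converge in measure to $c,\beta,\eta^2$. These arrays and $1/\hat c_i$ are bounded in probability, uniformly in $i$.

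The Cauchy–Schwarz inequality gives $(\overline{\sigma\beta})^2\le\bar c\,\overline{\beta^2}$, so that
$$\min_i\hat\eta_i^2\ge\inf_t\eta_t^2-o_P(1).$$
In both cases of the theorem the gains therefore satisfy the conditions of Proposition 2.3, with $g=\beta/\sigma$ and $\kappa=|\eta|\vee\kappa_0$. The theorem follows from (2.3).

The same facts give $\hat\Gamma_t\to\int_0^tv_s\,ds>0$ in probability, and stable convergence yields the corollary. ∎

### A.3. The score of a block

Let Assumption 3.1 hold. Fix a compact set $\mathcal K\subset\mathcal D$ and a direction $w$ with
$$w=4\sqrt2\,c\,\eta\quad\text{on }[0,1]\times\mathcal K .$$
Choose $\psi\in C_c^\infty(\mathcal D)$ with $0\le\psi\le1$ and $\psi=1$ near the spatial support of $w$. Replace $b$ by $\psi b$ and $A$ by $\psi A+(1-\psi)\mathrm{Id}$. The coefficients are now uniformly elliptic on $\mathbb R^d$ and bounded together with all their derivatives. For every $\theta$, the law of $Z$ until it leaves $\mathcal K$ is unchanged.

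Put $\epsilon=n^{-1/2}$. Let $q(\xi;t,z,\theta)$ be the density of $F=\epsilon^{-1}(Z_{t+1/n}-z)$ given $Z_t=z$. Let $q^0$ be the centred normal density with covariance $A^\theta(A^\theta)^\top(t,z)$. The next lemma is a version of Gobet's expansion [9].

**Lemma A.2.** *The density $q$ is positive and smooth in $(\xi,z,\theta)$. For each first-order derivative $\partial$ in these variables and each $p$,*
$$\|\partial\log q(F)-\partial\log q^0(F)\|_p\le C_p\epsilon ,$$
*uniformly in $t,z$ and $|\theta|\le1$. Moreover $E[\partial\log q(F)]=0$ and $E[F_a\partial_{\xi_b}\log q(F)]=-\delta_{ab}$.*

*Proof.* $F$ is the value at time $1$ of the solution of
$$dF_u=\epsilon b(t+\epsilon^2u,z+\epsilon F_u)\,du+A^\theta(t+\epsilon^2u,z+\epsilon F_u)\,dB_u,\qquad F_0=0 .$$
By the standard estimates for elliptic equations with smooth coefficients [19, Chapter 2], the following are bounded in all Malliavin–Sobolev norms, uniformly in $t,z,\theta$ and $\epsilon\in[0,1]$: the variable $F$, its derivatives in $(z,\theta,\epsilon)$, and the inverse of its Malliavin matrix $\gamma$. This gives smoothness of $q$. Positivity follows from the Gaussian lower bound in [2].

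Let $\mathrm D$ be the Malliavin derivative and $\mathrm D^*$ its adjoint. For a smooth random vector $M$ put $\mathcal H(M)=\mathrm D^*\big(\sum_{a,b}M_a(\gamma^{-1})_{ab}\mathrm DF_b\big)$. Then $E[M\cdot\nabla f(F)]=E[f(F)\mathcal H(M)]$ for test functions $f$. Consequently
$$\partial\log q(F)=E[\mathcal H(M)\,|\,F],$$
where $M=\partial F$ for derivatives in $(z,\theta)$, and $M$ is minus the $b$th unit vector for $\partial=\partial_{\xi_b}$. The two moment identities follow.

By continuity of $\mathrm D^*$, the weight $\mathcal H(M)$ is Lipschitz in $\epsilon$ in every $L^p$. At $\epsilon=0$ we have $F=A^\theta B_1$, and the weight is a polynomial in $F$, hence equal to $\partial\log q^0(F)$. Since $F$ is also Lipschitz in $\epsilon$ in $L^p$, the estimate follows. ∎

Fix an integer $L\ge1$. Consider a block of $k$ steps, with $k\epsilon\to L$, which starts at time $s$ in state $z$. Let $\xi_1,\dots,\xi_k$ be the increments of $Z$ multiplied by $\sqrt n$, and let $z_i=z+\epsilon\sum_{j\le i}\xi_j$. Let $\zeta_1,\dots,\zeta_k$ be the increments of $B$ multiplied by $\sqrt n$. A second subscript denotes a coordinate. The joint density of the $\xi_i$ is
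$$p_\theta=\prod_iq_i,\qquad q_i=q\big(\xi_i;\,s+(i-1)/n,\,z_{i-1},\,\theta\big).$$
We observe the returns and the final state, that is,
$$\mathcal G=\sigma\Big(\xi_{1,1},\dots,\xi_{k,1},\ \sum_i\xi_i\Big).$$
Let $\bar p_\theta$ be the density of these observations. Their score is $\bar s_\theta=E_\theta[\partial_\theta\log p_\theta|\mathcal G]$.

Write $R\approx R'$ if $R-R'\to0$ in every $L^p$, and $R\simeq R'$ if $E_\theta[R-R'|\mathcal G]\to0$ in $L^2$. All limits in this subsection are taken for fixed $L$, uniformly in $s$, $z$ and $|\theta|\le n^{-1/5}$. Coefficients without an index are evaluated at $(s,z)$ and $\theta=0$. Put
$$\iota=\frac{w^2\tau^2}{2\sqrt2\,c\,\eta},$$
with $\iota=0$ where $w=0$.

**Lemma A.3.** *There are a function $\tilde G$ of the observations and a polynomial $G$ in $\zeta_1,\dots,\zeta_k$, both independent of $\theta$ and bounded in every $L^p$, such that $\tilde G\approx G$,*
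$$\limsup_n\|\bar s_\theta-\tilde G\|_2\le C,\qquad\limsup_n|EG^2-L\iota|\le C,$$
*and $EG\to0$, $E[G\,k^{-1/2}\sum_i\zeta_i]\to0$. The constant $C$ does not depend on $L$.*

*Proof.* **Step 1: preliminaries.** Lemma A.2 and $\max_i\|z_i-z\|_p=O(n^{-1/4})$ give
$$\xi_i=A\zeta_i+r_i+O(\epsilon),\qquad\nabla_\xi\log q_i=-A^{-\top}\zeta_i+r_i,\qquad\partial_{z_l}\log q_i=Q_l(\zeta_i)+r_i.\tag{A.6}$$
Here $Q_l(\zeta)=\zeta^\top A^{-1}(\partial_lA)\zeta-\operatorname{tr}(A^{-1}\partial_lA)$. The symbol $r_i$ stands for various martingale differences whose $L^p$ norms tend to zero uniformly. By Burkholder's inequality, $k^{-1/2}\sum_if_ir_i\approx0$ whenever the $f_i$ are predictable and bounded in every $L^p$. The terms $O(\epsilon)$ contribute $O(\epsilon\sqrt k)\to0$ to such sums.

Call a vector field $y=(y_1,\dots,y_k)$ on $(\mathbb R^d)^k$ *admissible* if it is smooth, grows polynomially together with its derivatives, and satisfies $y_{i,1}=0$ for all $i$ and $\sum_iy_i=0$. With $D_i=\epsilon\sum_{j\le i}y_j$, define
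$$\mathcal A(y)=\frac{\operatorname{div}(p_\theta y)}{p_\theta}=\operatorname{div}y+\sum_iy_i\cdot\nabla_\xi\log q_i+\sum_iD_{i-1}\cdot\nabla_z\log q_i .$$
Every smooth function of the observations has zero derivative along $y$. Integration by parts therefore gives, for every polynomial $F$ in $\xi$,
$$E_\theta\big[F\mathcal A(y)+y\cdot\nabla F\,\big|\,\mathcal G\big]=0.\tag{A.7}$$

Let $t_i=(i-\frac12)/k$, $\phi_m(t)=\sqrt2\sin(\pi mt)$ and $\chi_m(t)=\sqrt2\cos(\pi mt)$. Write $\langle f,Q\rangle=k^{-1/2}\sum_if(t_i)Q(\zeta_i)$. Denoting the coordinates of the argument of $Q$ by $\zeta^{(a)}$, set
$$\alpha_m=\langle\chi_m,\zeta^{(1)}\rangle,\qquad\alpha'_m=\langle\chi_m,\zeta^{(2)}\rangle,\qquad\omega_m=\big\langle\phi_m,((\zeta^{(1)})^2-1)/\sqrt2\big\rangle .$$
For $m\le L^2$ these variables converge jointly, with all moments, to independent standard normal variables. Let $\tilde\alpha_m,\tilde\alpha'_m$ be $\alpha_m,\alpha_m'$ with $\zeta_i$ replaced by $A^{-1}\xi_i$. By (A.6), $\tilde\alpha_m\approx\alpha_m$ and $\tilde\alpha'_m\approx\alpha'_m$.

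**Step 2: removing the large part of the score.** Let $w_{i-1}=w(s+(i-1)/n,z_{i-1})$, and let $\mathbf e_b$ be the $b$th unit vector. Take
$$y_i=(w_{i-1}\xi_{i,2}-\bar y)\,\mathbf e_2,\qquad\bar y=\frac1k\sum_jw_{j-1}\xi_{j,2}.$$
The parameter $\theta$ acts on $q^0$ by scaling the second coordinate. By Lemma A.2, the variables
$$\partial_\theta\log q_i+w_{i-1}(1+\xi_{i,2}\,\partial_{\xi_2}\log q_i)$$
are therefore martingale differences of order $\epsilon$. Their sum is $\approx0$, so
$$\partial_\theta\log p_\theta+\mathcal A(y)\approx\mathcal E+\sum_iD_{i-1,2}\,\partial_c\log q_i,\qquad\mathcal E=-\sum_i\frac{\partial\bar y}{\partial\xi_{i,2}}-\bar y\sum_i\partial_{\xi_2}\log q_i .$$
The first sum in $\mathcal E$ equals $k^{-1}\sum_iw_{i-1}+\epsilon k^{-1}\sum_i(i-1)(\partial_cw)_{i-1}\xi_{i,2}\approx w$. The second term is a product of factors of orders $k^{-1/2}$ and $k^{1/2}$. Hence $\limsup\|\mathcal E\|_2\le C$, independently of $L$.

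Next, $D_{i-1,2}=\epsilon\sum_j\mathsf K_{ij}w_{j-1}\xi_{j,2}$ with $\mathsf K_{ij}=1_{\{j<i\}}-(i-1)/k$. Apply (A.6) separately to the two parts of $\mathsf K$. The first part gives a martingale sum, and the second a product of two single sums. We find
$$\sum_iD_{i-1,2}\,\partial_c\log q_i\approx\frac{Lw}k\sum_{i,j}\mathsf K_{ij}\,Q_2(\zeta_i)(\beta\zeta_{j,1}+\eta\zeta_{j,2}).$$
Centred quadratic and linear forms in a Gaussian vector are uncorrelated. So a double sum of this kind, with any deterministic kernel, has squared $L^2$ norm at most $C$ times the sum of the squared kernel entries. In $L^2([0,1]^2)$,
$$1_{\{t'<t\}}-t=\sum_{m\ge1}\frac{\phi_m(t)\chi_m(t')}{\pi m}.\tag{A.8}$$
Truncating this series at $m=L^2$ costs at most $CL(\sum_{m>L^2}m^{-2})^{1/2}\le C$ in the limit. By (A.7) with $F=1$,
$$\limsup_n\big\|\bar s_\theta-E_\theta[\Sigma|\mathcal G]\big\|_2\le C,\qquad\Sigma=Lw\sum_{m\le L^2}\frac{(\beta\alpha_m+\eta\alpha'_m)\langle\phi_m,Q_2\rangle}{\pi m}.\tag{A.9}$$

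If $w(s,z)=0$, the lemma holds with $G=\tilde G=0$. From now on $w(s,z)\neq0$, so that $A_{11}=\sqrt c$ near $z$. As $A^{-1}\partial_lA$ is lower triangular,
$$Q_l(\zeta)=\frac{\delta_{l2}}{2c}\big((\zeta^{(1)})^2-1\big)+\text{a linear combination of }\zeta^{(a)}\zeta^{(b)}-\delta_{ab}\text{ with }b\ge2.\tag{A.10}$$

**Step 3: the terms with $b\ge2$ do not contribute.** Let $\Xi=\langle\phi_m,\zeta^{(a)}\zeta^{(b)}-\delta_{ab}\rangle$ with $b\ge2$. Put $f_i=\phi_m(t_i)(A^{-1}\xi_i)_a$ and $\bar f=k^{-1}\sum_if_i$. The field
$$y_i=k^{-1/2}(f_i-\bar f)A\mathbf e_b$$
is admissible because $A$ is lower triangular. Its divergence is $k^{-1/2}(1-k^{-1})\delta_{ab}\sum_i\phi_m(t_i)$. The variables $(A^{-1}\xi_i)_a\,A\mathbf e_b\cdot\nabla_\xi\log q_i+\delta_{ab}$ are martingale differences by Lemma A.2, and they equal $-(\zeta_{i,a}\zeta_{i,b}-\delta_{ab})+r_i$.

The term of $\sum_iy_i\cdot\nabla_\xi\log q_i$ containing $\bar f$ is $O(k^{-1/2})$. Splitting $D_{i-1}$ as in Step 2 shows that $\sum_iD_{i-1}\cdot\nabla_z\log q_i=O(\epsilon\sqrt k)$. Hence $\mathcal A(y)\approx-\Xi$.

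For $F=\tilde\alpha_m$ or $\tilde\alpha'_m$, the derivative $y\cdot\nabla F$ is either zero or $k^{-1}\sum_i\chi_m(t_i)(f_i-\bar f)\approx0$. So (A.7) gives
$$\Xi\simeq0,\qquad\alpha_m\Xi\simeq0,\qquad\alpha'_m\Xi\simeq0.\tag{A.11}$$
With $\gamma_m=L/(\sqrt2\pi mc)$, (A.10) and (A.11) imply
$$\Sigma\simeq w\sum_{m\le L^2}\gamma_m(\beta\alpha_m+\eta\alpha'_m)\,\omega_m.\tag{A.12}$$

**Step 4: projection on the observations.** Put
$$\pi_m=\eta\gamma_m,\qquad O_m=\omega_m+\pi_m\alpha'_m,\qquad\mathsf n_m=\alpha'_m-\pi_m\omega_m .$$
The variable $\tilde\alpha_m$ is $\mathcal G$-measurable. So is
$$\tilde O_m=\frac1{c\sqrt{2k}}\sum_i\phi_m(t_i)\Big\{\xi_{i,1}^2-c-\frac{i-1}k(z_{k,2}-c)\Big\}-\gamma_m\beta\tilde\alpha_m .$$
The expression in braces equals $(\xi_{i,1}^2-z_{i-1,2})+\epsilon\sum_j\mathsf K_{ij}\xi_{j,2}$. Its first part has conditional mean $O(\epsilon)$ in $L^p$ and contributes $\approx\omega_m$. By (A.8), its second part contributes $\approx\gamma_m(\beta\alpha_m+\eta\alpha'_m)$. Therefore $\tilde O_m\approx O_m$.

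Now take $y_i=k^{-1/2}\chi_m(t_i)A\mathbf e_2$, which is admissible because $\sum_i\chi_m(t_i)=0$. Here
$$D_{i-1}=\epsilon\sqrt k\,\Big\{\frac{\phi_m(t_i)}{\pi m}+O(1/k)\Big\}A\mathbf e_2 .$$
By (A.6) and (A.10), $\mathcal A(y)$ is $\approx-\mathsf n_m$ plus a linear combination of variables $\Xi$. Also $y\cdot\nabla\tilde\alpha'_m=k^{-1}\sum_i\chi_m(t_i)^2=1$. From (A.7) and (A.11) we conclude that
$$\mathsf n_m\simeq0,\qquad\alpha'_m\mathsf n_m\simeq1 .$$
Since $\mathsf n_m$ is bounded in every $L^p$, its conditional expectation tends to zero in $L^4$ as well. As $\alpha_m$ and $O_m$ are approximated by observable variables, it follows that $\alpha_m\mathsf n_m\simeq0$ and $O_m\mathsf n_m\simeq0$.

Using $\omega_m=(O_m-\pi_m\mathsf n_m)/(1+\pi_m^2)$ and $\alpha'_m=(\pi_mO_m+\mathsf n_m)/(1+\pi_m^2)$ in (A.12), we obtain $\Sigma\simeq G$, where
$$G=w\sum_{m\le L^2}\Big\{\frac{\beta\gamma_m}{1+\pi_m^2}\,\alpha_mO_m+\frac{\pi_m^2}{1+\pi_m^2}\Big(\frac{O_m^2}{1+\pi_m^2}-1\Big)\Big\}.$$
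Let $\tilde G$ be the same expression in $\tilde\alpha_m,\tilde O_m$. Then $\tilde G\approx G$, and (A.9) gives the bound on $\bar s_\theta-\tilde G$.

In the Gaussian limit $G$ is a centred quadratic form, so it is uncorrelated with all linear statistics. Since $\pi_m=\pi_1/m$ with $\pi_1=L\eta/(\sqrt2\pi c)$, its limiting variance is
$$w^2\sum_{m\le L^2}\Big\{\frac{\beta^2}{\eta^2}\,\frac{\pi_1^2}{m^2+\pi_1^2}+\frac{2\pi_1^4}{(m^2+\pi_1^2)^2}\Big\}=w^2\Big(\frac{\beta^2}{\eta^2}+1\Big)\frac{L\eta}{2\sqrt2\,c}+O(1)=L\iota+O(1),$$
by comparison of the sums with integrals. ∎

### A.4. Proof of Theorem 3.2

We keep $\mathcal K$, $w$ and the modified coefficients from Section A.3.

**Likelihood expansion.** By Fubini's theorem and positivity of the densities,
$$\sqrt{\bar p_\theta}-\sqrt{\bar p_0}=\frac12\int_0^\theta\bar s_u\sqrt{\bar p_u}\,du .$$
For fixed $L$, this and Lemma A.3 give $\|\sqrt{\bar p_u}-\sqrt{\bar p_0}\|\le C_L|u|$ in $L^2$ of Lebesgue measure. The Cauchy–Schwarz inequality and the fourth moments of $\tilde G$ then give $\|\tilde G(\sqrt{\bar p_u}-\sqrt{\bar p_0})\|^2\le C_L|u|$. Hence $\varrho=\sqrt{\bar p_\theta/\bar p_0}-1$ satisfies, for large $n$ and $|\theta|\le n^{-1/5}$,
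$$\|\varrho-\theta\tilde G/2\|_{L^2(P_0)}\le C|\theta|,\tag{A.13}$$
with $C$ independent of $L$.

Divide the sample into $\lfloor\sqrt n/L\rfloor$ blocks whose lengths differ by at most one step, with endpoints $s_j$. By a diagonal argument, let $L=L_n\to\infty$ so slowly that:

- Lemma A.3 and (A.13) remain valid;
- $L_n=o(n^{1/4})$;
- the fourth moments of $G$ and $\tilde G$ are $o(\sqrt n)$.

Let $\mathcal G_n$ be generated by all $X_{i/n}$ and all $Z_{s_j}$. By the Markov property, the likelihood ratio on $\mathcal G_n$ is $\prod_j(1+\varrho_j)^2$, where $j$ indexes the blocks. Let $E_j$ denote conditional expectation at the start of block $j$. Put
$$\Delta_n=n^{-1/4}\sum_j\bar s_{0,j},\qquad\mathcal I=\int_0^1\iota(t,Z_t)\,dt .$$

Take $\theta=hn^{-1/4}$. By (A.13) and Lemma A.3, both $\sum_jE_j(\varrho_j-\theta\tilde G_j/2)^2$ and $\sum_jE_j(\varrho_j-\theta\bar s_{0,j}/2)^2$ are $O(1/L_n)$. Moreover $n^{-1/2}\sum_jE_j\tilde G_j^2\to\mathcal I$ and $\theta^4\sum_jE_j\tilde G_j^4\to0$. It follows that, in $P_0$-probability,
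$$\max_j|\varrho_j|\to0,\qquad\sum_j\varrho_j^2\to\frac{h^2\mathcal I}4,\qquad\sum_jE_j\varrho_j^2\to\frac{h^2\mathcal I}4 .$$
Since $2E_j\varrho_j=-E_j\varrho_j^2$ and $E_j\bar s_{0,j}=0$, expansion of the logarithm yields
$$\log\frac{dP_{hn^{-1/4}}}{dP_0}\Big|_{\mathcal G_n}=h\Delta_n-\frac{h^2}2\mathcal I+o_{P_0}(1).\tag{A.14}$$

Lemma A.3 also gives $\Delta_n=n^{-1/4}\sum_j(G_j-E_jG_j)+o_P(1)$. We apply Jacod's theorem in the filtration of $B$, where every martingale orthogonal to $B$ is constant. The covariation with $B$ vanishes by the last assertion of Lemma A.3. Thus $(Z,\Delta_n)$ converges in law to $(Z,\Delta)$, where $\Delta$ is $N(0,\mathcal I)$ given $Z$. In particular, the experiments in (A.14) are contiguous.

**The target.** Let $\Psi_n=\sum_j\tau^2(s_{j-1},Z_{s_{j-1}})(s_j-s_{j-1})$, where $\tau^2$ is the function at $\theta=0$. By Itô's formula, $\Psi_n$ differs from $\int_0^1\tau^2(t,Z_t)\,dt$ by $O_P(L_n/\sqrt n)=o_P(n^{-1/4})$. This also holds under $P_{hn^{-1/4}}$. Hence, under that measure,
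$$R_n=\tilde R_n-2h\int_0^1(w\tau^2)(t,Z_t)\,dt+o_P(1),\qquad\tilde R_n=n^{1/4}(T_n-\Psi_n).$$
The statistic $\tilde R_n$ is $\mathcal G_n$-measurable. So is the linear interpolation of the $Z_{s_j}$, which approximates $Z$ uniformly. On paths that stay in $\mathcal K$, the choice of $w$ gives
$$\mathcal I=2\int_0^1w\tau^2\,dt=\Gamma .$$

Every subsequence has a further subsequence along which $(Z,\Delta_n,\tilde R_n)$ converges in law under $P_0$ to some $(Z,\Delta,R)$, with $R\in[-\infty,\infty]$. Let $\varphi$ be a bounded continuous function on path space which vanishes on paths that leave $\mathcal K$. By (A.14) and Le Cam's third lemma, along this subsequence,
$$E_{hn^{-1/4}}\big[\varphi(Z)f(R_n)\big]\to E\big[\varphi(Z)f(R-h\Gamma)\,e^{h\Delta-h^2\Gamma/2}\big]\tag{A.15}$$
for all $h$ and all $f\in C([-\infty,\infty])$. The left side is the same in the original and the modified model.

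The rest of the proof of (a) and (b) follows the usual arguments for mixed normal experiments; see [13] and, for random targets, [6].

**Proof of (a).** By regularity, the limit in (A.15) does not depend on $h$, and $R$ is finite on $\{\varphi\ne0\}$. So for almost every path in the interior of $\mathcal K$,
$$E[e^{iuR}|Z]=E\big[e^{iu(R-h\Gamma)+h\Delta-h^2\Gamma/2}\,\big|\,Z\big].$$
This holds first for rational $u,h$, and then by continuity for all real $u,h$. The right side is entire in $h$. Taking $h=-iu$ gives
$$E[e^{iuR}|Z]=e^{-u^2\Gamma/2}\,E[e^{iu(R-\Delta)}|Z].$$
Letting $\mathcal K$ exhaust $\mathcal D$ proves (a).

**Proof of (b).** By monotone convergence we may assume that $\ell$ is bounded. Take $0\le\varphi\le1$ and $f=\ell$, and integrate (A.15) over $h$ with respect to $\Pi=N(0,\varsigma^2)$. The measure $e^{h\Delta-h^2\Gamma/2}\,\Pi(dh)$ is proportional to a normal law with variance $(\Gamma+\varsigma^{-2})^{-1}$. Its total mass has conditional mean one given $Z$. Anderson's inequality therefore bounds the integrated limit from below, by a quantity that does not depend on the subsequence. We obtain
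$$\liminf_n\sup_{|h|\le h_0}E_{hn^{-1/4}}[\ell(R_n)]\ge E\Big[\varphi(Z)\,\ell\Big(\frac{\Gamma\,\mathsf N}{\sqrt{\Gamma+\varsigma^{-2}}}\Big)\Big]-\|\ell\|_\infty\,\Pi(|h|>h_0).$$
Let $h_0\to\infty$, then $\varsigma\to\infty$, and finally let $\mathcal K$ exhaust $\mathcal D$ with $\varphi\uparrow1$.

**Proof of (c).** We return to the original coefficients and an arbitrary $w$. Let $(h_n)$ be bounded, and let $Z^n$ solve the equation with $\theta=h_nn^{-1/4}$, driven by the same $B$ as $Z$. Then $Z^n\to Z$ uniformly in probability, and so do the coefficients. Also $\inf_t\eta^n_t$ is bounded away from zero in probability.

Stop the coefficients when $Z$ leaves a large compact set or $|Z^n-Z|$ exceeds a small constant. This puts us in the $n$-dependent setting of Section A.1, in which the proof in Section A.2 applies unchanged. Hence $R_n$ converges stably to $\sqrt\Gamma\,\mathsf N$, and $(Z^n,R_n)$ converges in law to $(Z,\sqrt\Gamma\,\mathsf N)$. Since $(h_n)$ was an arbitrary bounded sequence, both claims follow. ∎
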